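\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bsi}{\boldsymbol{\sigma}}
\newcommand{\bom}{\boldsymbol{\omega}}

\title{Necessary and Sufficient Validity Conditions for the Multivariate Mat\'ern Covariance, with a Semidefinite Description of Polynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The valid parameters of the multivariate Mat\'ern covariance have been characterized for two components, while work on three or more components has concentrated on sufficient conditions. We give necessary and sufficient conditions for any number $p$ of components and any spatial dimension. They ask for finitely many polynomials of bounded degree and impose no structure on the scale or smoothness matrices. Suppose that the smoothness parameters are rational and that each cross smoothness exceeds the average of the two direct ones. Then a degree $O(p\log p)$ suffices, which is optimal for these conditions up to the logarithm. As a result, the whole region of valid collocated correlations, boundary included, is described by an explicit linear matrix inequality of size polynomial in $p$. Irrational smoothness parameters are also covered. So are models in which a cross smoothness equals the average, with a degree bound that may then depend on the correlations. An example shows that the earlier conditions can understate the admissible correlations by a factor arbitrarily close to $\sqrt{p-1}$.
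\end{abstract}

\section{Introduction}

\subsection{Motivation and Context}

Cokriging and joint simulation of $p$ variables over $\R^d$ require a matrix-valued covariance function that is valid, that is, positive semidefinite. In geochemistry, $p$ can be large: \citet{Cuevas} model $36$ variables jointly. The multivariate Mat\'ern model of \citet{GKS} is attractive in this setting, because every direct and cross-covariance has its own scale and its own smoothness. These parameters and the collocated correlations cannot, however, be chosen independently. A constraint that is stronger than needed discards legitimate models and limits the correlations that a fit can reproduce.

\subsection{Validity of the Multivariate Mat\'ern Model: State of the Art}
\label{sec:art}

The model is valid exactly when its spectral density matrix is positive semidefinite at every frequency \citep{Cramer}. This is a continuum of matrix inequalities. For $p=2$, \citet{GKS} reduced it to a scalar minimization whose critical points are the roots of a polynomial.

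For $p>2$, sufficient conditions were obtained by \citet{GKS} and \citet{Du} for a common scale parameter, and by \citet{AGS} for distinct ones. \citet{EPW} gave several more flexible sets of conditions, the most general being their Theorem~2. All these results have the same shape. First, the scale and smoothness matrices must have a special structure, usually a form of conditional negative semidefiniteness. Second, the element-wise product of the collocated covariance matrix with a fixed weight matrix must be positive semidefinite. We call this a \emph{single-matrix condition}.

Later work has developed mixture constructions for other families \citep{EP} and different multivariate extensions of the Mat\'ern covariance \citep{YSH}. For the original model, \citet{FG} point out that necessary and sufficient conditions on the parameters are unknown beyond $p=2$, and \citet{Cuevas} work within the conditions of \citet{AGS}. We are not aware of a later solution.

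\subsection{Contribution of this Paper}

We replace the single-matrix conditions by conditions that are both necessary and sufficient (Table~\ref{tab}). The \emph{smoothness gap} of a pair of components is the excess of its cross smoothness over the average of its direct smoothness parameters. A correlated pair cannot have a negative gap, so that positive gaps are the generic case. Our main result (Theorems~\ref{thm1}A and~\ref{thm3}B) is that, for positive gaps and rational smoothness, the validity region is described exactly by a linear matrix inequality (LMI) of polynomial size.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{38mm}p{52mm}p{56mm}}
\toprule
Contribution & Parameters covered & Type of condition\\
\midrule
Theorems \ref{thm1}A and \ref{thm3}B & positive gaps, rational smoothness & exact; LMI of polynomial size\\
Theorem \ref{thm2}A & positive gaps, real smoothness & exact; degree $O(p\log^5p)$\\
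Theorems \ref{thm1}C and \ref{thm3}B & any gaps, rational smoothness, generic scales (see statement) & exact; LMI of finite size\\
Theorem \ref{thm2}B and Proposition \ref{prop} & all & exact; degree depends on the correlations\\
\midrule
\citet{EPW}, \citet{AGS} & structured scale and smoothness matrices & sufficient; single matrix\\
\citet{Du} & common scale, structured smoothness matrix & single matrix\\
\citet{GKS} & $p=2$ & exact\\
\bottomrule
\end{tabular}
\caption{Overview of the validity conditions.\label{tab}}
\end{table}

Several ingredients are borrowed. Replacing a function by a polynomial in order to use sums of squares is a known approach to approximate semi-infinite programming \citep{Papp} and to certified error bounds \citep{Chevillard}. For scalar functions on an algebraic curve, \citet{Scheiderer} proved that nonnegativity has an exact semidefinite description, without a bound on its size. Our estimates rest on classical function theory \citep{Levin,Walsh}. The step that we add is to interpolate the spectral densities at the complex zeros of their determinant. The approximation error then vanishes wherever the spectral matrix is singular, so that nothing is lost at the boundary of the validity region, and the number of these zeros grows almost linearly in $p$.

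Section~\ref{sec2} sets the notation, Section~\ref{sec3} states the results, Section~\ref{sec4} compares them with the earlier conditions, and Section~\ref{sec5} concludes. Lemmas and proofs are collected in Appendices~\ref{appA} and~\ref{appB}.

\section{Background}\label{sec2}

\subsection{The Multivariate Mat\'ern Model}

Let $p\ge2$ and $d\ge1$. Let $\bal$, $\bnu$ and $\bsi$ be real symmetric $p\times p$ matrices, with $\alpha_{ij}>0$, $\nu_{ij}>0$ and $\sigma_{ii}>0$. The model has entries
\begin{equation}\label{model}
K_{ij}(\boldsymbol h)=\sigma_{ij}\frac{2^{1-\nu_{ij}}}{\Gamma(\nu_{ij})}(\alpha_{ij}\|\boldsymbol h\|)^{\nu_{ij}}\mathcal K_{\nu_{ij}}(\alpha_{ij}\|\boldsymbol h\|),\qquad \boldsymbol h\in\R^d,
\end{equation}
where $\mathcal K_\nu$ is the modified Bessel function of the second kind. Its collocated correlations are $\rho_{ij}=\sigma_{ij}/\sqrt{\sigma_{ii}\sigma_{jj}}$. With $\lambda_{ij}=\nu_{ij}+d/2$, its spectral densities are
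\begin{equation}\label{spec}
\widetilde K_{ij}(\bom)=\frac{\sigma_{ij}\,\Gamma(\lambda_{ij})\,\alpha_{ij}^{2\nu_{ij}}}{\pi^{d/2}\,\Gamma(\nu_{ij})}\,(\alpha_{ij}^2+\|\bom\|^2)^{-\lambda_{ij}}.
\end{equation}
We write $\mathbf A\succeq\mathbf B$ when $\mathbf A-\mathbf B$ is positive semidefinite, and $\I$ for the identity matrix.

\subsection{Smoothness Gaps and the Normalized Spectral Matrix}

Put $\bar\alpha=\max\alpha_{ij}$, $\theta=\min\alpha_{ij}^2/\bar\alpha^2\in(0,1]$, $\Lambda=\max\lambda_{ij}$, and
\begin{gather*}
\delta_{ij}=\nu_{ij}-\frac{\nu_{ii}+\nu_{jj}}2,\qquad b_{ij}=1-\frac{\alpha_{ij}^2}{\bar\alpha^2}\in[0,1-\theta],\\
c_{ij}=\frac{\Gamma(\lambda_{ij})}{\Gamma(\nu_{ij})}\Big(\frac{\alpha_{ij}}{\bar\alpha}\Big)^{2\nu_{ij}},\qquad \gamma_{ij}=\frac{c_{ij}}{\sqrt{c_{ii}c_{jj}}}\,\rho_{ij}.
\end{gather*}
The $\delta_{ij}$ are the smoothness gaps. Each $\gamma_{ij}$ is a fixed multiple of $\rho_{ij}$, and $\gamma_{ii}=1$. Define
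\begin{equation}\label{G}
g_{ij}(x)=\gamma_{ij}(1-b_{ij}x)^{-\lambda_{ij}},\qquad \G(x)=\big[x^{\delta_{ij}}g_{ij}(x)\big]_{i,j=1}^p .
\end{equation}
For $x=\bar\alpha^2/(\bar\alpha^2+\|\bom\|^2)\in(0,1]$, one has $\alpha_{ij}^2+\|\bom\|^2=\bar\alpha^2(1-b_{ij}x)/x$. Hence
\[
\widetilde K_{ij}(\bom)=\pi^{-d/2}\bar\alpha^{-d}\,(\sigma_{ii}c_{ii}x^{\lambda_{ii}})^{1/2}\,G_{ij}(x)\,(\sigma_{jj}c_{jj}x^{\lambda_{jj}})^{1/2},
\]
and the model is valid if and only if $\G(x)\succeq0$ for all $x\in(0,1]$.

The diagonal of $\G$ is bounded as $x\to0$. A negative gap $\delta_{ij}$ therefore forces $\rho_{ij}=0$, in which case $\nu_{ij}$ plays no role and can be increased. Without loss of generality, \emph{we assume that all gaps are nonnegative}. Then $\G$ is continuous on $[0,1]$, and $G_{ij}(0)$ equals $\gamma_{ij}$ if $\delta_{ij}=0$ and zero otherwise. We say that the model has \emph{positive gaps} if $\delta_{ij}>0$ for all $i\neq j$. In that case $\G(0)=\I$.

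\subsection{Linear Matrix Inequalities}

A condition on the correlations \emph{is an LMI} if it amounts to the existence of auxiliary real variables and of positive semidefinite matrices, called blocks, that are tied to the correlations by affine equations. Such conditions are the constraints of semidefinite programming. Positive semidefiniteness of a matrix polynomial on an interval is an LMI in its coefficients (Lemma~\ref{gram}).

\section{Necessary and Sufficient Validity Conditions}\label{sec3}

For a positive integer $k$ and $\kappa\in(0,1]$, let
\begin{equation}\label{N0}
M=\Big(\frac3{\theta^2}\Big)^{\Lambda},\qquad N_0(k,\kappa)=\Big(\frac{9k}{\theta}\Big)^3\log\Big(\frac{24k}{\theta}\Big)\log\Big(\frac{(pM)^p}{\kappa}\Big).
\end{equation}
Throughout, polynomials have real coefficients and $N$ is a nonnegative integer. Orders of growth in $p$ are understood with $\theta$, $\Lambda$, the common denominator $q$ below, and the smallest positive gap held fixed.

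\begin{theorem}[rational gaps]\label{thm1}
The model \eqref{model} is valid in $\R^d$ if there are polynomials $E$ and $P_{ij}=P_{ji}$ of degree at most $N$ such that, for all $x\in[0,1]$,
\begin{itemize}
\item[(1)] $|g_{ij}(x)-P_{ij}(x)|\le E(x)$ for all $i,j$;
\item[(2)] $[x^{\delta_{ij}}P_{ij}(x)]_{i,j=1}^p-p\,E(x)\,\I$ is positive semidefinite.
\end{itemize}
Let $q$ be a positive integer such that all the $q\delta_{ij}$ are integers. Then the existence of these polynomials is also necessary for validity in each of the following cases:
\begin{itemize}
\item[(A)] the gaps are positive and $N\ge N_0(q,1)$;
\item[(B)] $|\det\G(x)|\ge\kappa$ for some $x\in[0,1]$ and some $\kappa\in(0,1]$, and $N\ge N_0(q,\kappa)$;
\item[(C)] no $\lambda_{ii}$ is an integer, each $\alpha_{ii}$ differs from all the other entries of $\bal$, and $N$ exceeds a finite threshold that depends only on $(\bal,\bnu,d)$.
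\end{itemize}
\end{theorem}

In Case (A), a single degree $N=O(p\log p)$ serves for all the correlations, and $\bal$ enters it only through the ratio $\theta$.

The next theorem removes the rationality assumption by treating the high frequencies separately. For a positive integer $r$, put
\[
x_r=(2/3)^r,\qquad \G^*(z)=\G\Big(\Big(\frac{2+z}3\Big)^r\Big),\quad z\in[0,1].
\]
Let $\delta_*$ be the smallest element of $\{1\}\cup\{\delta_{ij}:\delta_{ij}>0\}$.

\begin{theorem}[arbitrary smoothness parameters]\label{thm2}
Assume either
\begin{itemize}
\item[(A)] $\G(0)\succeq\mu\I$ for some $\mu\in(0,1]$, $x_r^{\delta_*}\le\mu\theta^\Lambda/(2p)$, and $N\ge N_0(r,(\mu/2)^p)$; or
\item[(B)] $\det\G$ has no zero in $(0,x_r]$, and $N\ge N_0(r,\min\{1,|\det\G(x_r)|\})$.
\end{itemize}
Then the model \eqref{model} is valid in $\R^d$ if and only if there are polynomials $E$ and $P_{ij}=P_{ji}$ of degree at most $N$ such that, for all $z\in[0,1]$,
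\begin{itemize}
\item[(1)] $|G^*_{ij}(z)-P_{ij}(z)|\le E(z)$ for all $i,j$;
\item[(2)] $[P_{ij}(z)]_{i,j=1}^p-p\,E(z)\,\I$ is positive semidefinite.
\end{itemize}
\end{theorem}

With positive gaps, (A) applies with $\mu=1$, $r=O(\log p)$ and $N=O(p\log^5p)$, whatever the correlations. The following proposition shows that (B) leaves out no model.

\begin{prop}\label{prop}
If $\det\G$ is not identically zero, then it has no zero in $(0,x_r]$ for all large $r$. Otherwise, let $k<p$ be the largest rank of $\G$ on $(0,1]$. There is a set of $k$ components whose spectral determinant is not identically zero, and the model is valid if and only if the submodel formed by these components is valid.
\end{prop}

Although Conditions (1) and (2) are stated on an interval, both are finite in the following sense.

\begin{theorem}[finite form of the conditions]\label{thm3}\leavevmode
\begin{itemize}
\item[(A)] In Theorem~\ref{thm2}, Condition (2) is an LMI with one block of order $p(N+1)$. Condition (1) consists of $p(p+1)$ scalar inequalities. Each of them needs to be checked only at $0$, at $1$ and at the roots in $(0,1)$ of an explicit polynomial of degree at most $N+r$.
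\item[(B)] Suppose that all the $q\lambda_{ij}$ and $q\delta_{ij}$ are integers, and let $m=q(N+\Lambda)$. Then the existence of the polynomials in Theorem~\ref{thm1} is an explicit LMI in the correlations, with one block of order $p(m+1)$ and $p(p+1)$ blocks of order $m+1$.
\end{itemize}
\end{theorem}

For positive gaps and rational smoothness, validity is thus equivalent to an LMI with one block of order $O(p^2\log p)$ and $p(p+1)$ blocks of order $O(p\log p)$. Given the scales, smoothness parameters and variances, a least-squares fit of the correlations over the \emph{entire} validity region is then a semidefinite program.

\begin{remark}\label{rem}
Much lower degrees suffice away from the boundary, for any gaps. Let $\varepsilon\in(0,1)$. If the off-diagonal correlations of a valid model are multiplied by $1-\varepsilon$, then Conditions (1) and (2) of Theorem~\ref{thm1} can be met as soon as $N\ge(3/\theta)\log\{6pM/(\theta\varepsilon)\}$.
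\end{remark}

\begin{example}
With a common scale parameter, $b_{ij}=0$ and one can take $E=0$ and $P_{ij}=\gamma_{ij}$. If moreover $\bnu$ is conditionally negative semidefinite, then $[x^{\delta_{ij}}]\succeq0$ on $[0,1]$ by Schoenberg's theorem. By Schur's product theorem, Condition (2) of Theorem~\ref{thm1} reduces to $[\gamma_{ij}]\succeq0$, which is the condition of \citet{Du}.
\end{example}

\begin{example}
With a common smoothness parameter $\nu$, all gaps vanish and Theorem~\ref{thm1} applies with $q=1$. Case (C) covers, for generic scales, the planar exponential model fitted by \citet{EPW}, for which $\lambda_{ij}=3/2$. If $\nu+d/2$ is an integer, then $\G$ is rational, and Lemma~\ref{gram} gives an exact LMI of polynomial size directly, after clearing denominators.
\end{example}

\section{Comparison with the Sufficient Conditions in Emery et al.\ (2022)}\label{sec4}

\subsection{General Statements}

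Being exact, our conditions accept every model accepted by \citet{EPW} or \citet{AGS}. They also apply when $\bal$ and $\bnu$ satisfy none of the structural hypotheses of these papers. The first two examples below measure the gain. The third shows that the degree in Theorem~\ref{thm1}A is nearly optimal.

\subsection{First Example}\label{ex1}

We take up an example of \citet{EPW}, with $d=2$ and $\beta>0$. On the diagonal, $\nu_{ii}=1/2$ and $\alpha_{ii}^2=\beta/2$. Off the diagonal, $\nu_{ij}=3/2$, $\alpha_{ij}^2=3\beta/2$ and $\rho_{ij}=\rho\ge0$. The spectral matrix has a constant diagonal and constant nonnegative off-diagonal entries, so that validity means $\widetilde K_{12}\le\widetilde K_{11}$, as in the bivariate case. By \eqref{spec}, the ratio $\widetilde K_{12}/\widetilde K_{11}$ is largest at $\|\bom\|^2=\beta$, and the exact bound is
\[
\rho\le5^{5/2}/81\approx0.690 .
\]
\citet{EPW} report $0.523$ for their conditions and $0.064$ for those of \citet{AGS}.

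\subsection{Second Example}

The loss can grow without bound with $p$. Take $\nu_{ii}=\nu$ and $\nu_{ij}=\nu+1$ for $i\ne j$, and put $\lambda=\nu+d/2$. For a large $T$, let $\alpha_{11}^2=1$ and $\alpha_{1j}^2=\alpha_{jj}^2=1+T^j$ for $j\ge2$. Let $\rho_{jk}=0$ for $2\le j<k$.

Denote by $r_j$ the largest value of $|\rho_{1j}|$ for which the pair $(1,j)$ is valid. Let $\psi(y)$ be the function $y^\lambda(1+y)^{-\lambda-2}$ divided by its maximum over $y>0$. By \eqref{spec} and a Schur complement, the model is valid if and only if
\[
\sum_{j=2}^p\Big(\frac{\rho_{1j}}{r_j}\Big)^2\psi\Big(\frac{1+\|\bom\|^2}{T^j}\Big)\le1\quad\text{for all }\bom .
\]
At most one of the arguments of $\psi$ lies in $(T^{-1/2},T^{1/2})$, and $\psi$ vanishes at $0$ and at infinity. Thus, for any $c\in(0,1)$, the choice $\rho_{1j}=c\,r_j$ for all $j\ge2$ is valid when $T$ is large enough.

Now consider any sufficient condition of the form $[\sigma_{ij}W_{ij}]\succeq0$, with positive weights that do not depend on $\bsi$. Here it reads $\sum_{j\ge2}(\rho_{1j}/w_j)^2\le1$, where $w_j=\sqrt{W_{11}W_{jj}}/W_{1j}$. Taking a single nonzero correlation shows that $w_j\le r_j$. The condition therefore requires $c\le1/\sqrt{p-1}$. This applies to every single-matrix condition of Section~\ref{sec:art}, whatever its hyperparameters.

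\subsection{Third Example}

Let $p\ge4$ be even, and form $p/2$ mutually uncorrelated pairs as in Section~\ref{ex1}, with $\rho=5^{5/2}/81$ and distinct values of $\beta$ in $[1,2]$. Across pairs, set $\alpha_{ij}=1$ and $\nu_{ij}=3/2$. The model is valid, the gaps equal $1$, $\Lambda=5/2$ and $\theta\ge1/6$.

Each pair makes $\G$ singular at its own point $x\in(0,1)$, with a unit null vector $\boldsymbol v$ that has two nonzero entries. At this point, Conditions (1) and (2) of Theorem~\ref{thm1} give $0=\boldsymbol v^\top\G(x)\boldsymbol v\ge(p-2)E(x)$. The nonnegative polynomial $E$ thus has $p/2$ zeros of order at least two. It is not identically zero, because $g_{11}$ is not a polynomial. Hence $N\ge p$.

\section{Conclusions}\label{sec5}

The validity of the multivariate Mat\'ern model is characterized, for all $p$ and $d$, by finitely many polynomials. For positive gaps, their degree is almost linear in $p$ and does not depend on the correlations. If the smoothness parameters are also rational, the validity region has an exact semidefinite description of polynomial size.

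Three limitations remain. First, when some gaps vanish, we have not obtained an exact degree bound that is both polynomial in $p$ and independent of the correlations. By Theorem~\ref{thm1}B, such a bound would follow for rational gaps from a lower bound $\exp(-p^{O(1)})$ on $\max\det\G$ over the valid models. Second, for irrational smoothness parameters, Condition (1) is convex and finitely checkable, but we do not express it as an LMI. Third, the constant in \eqref{N0} is large and has not been optimized. In practice, one would start from a low degree, since the conditions of Theorem~\ref{thm1} are sufficient for every $N$.

\appendix

\section{Technical Lemmas}\label{appA}

\begin{lem}\label{gram}
Let $\Hm$ be a symmetric $k\times k$ matrix polynomial of degree at most $m$, let $y_0<y_1$, and put $\mathbf V(u)=(1,u,\dots,u^m)^\top\otimes\I$. Then $\Hm\succeq0$ on $[y_0,y_1]$ if and only if there is a matrix $\mathbf Q\succeq0$ of order $k(m+1)$ such that, identically in $u$,
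\[
(1+u^2)^m\,\Hm\Big(\frac{y_0+y_1u^2}{1+u^2}\Big)=\mathbf V(u)^\top\mathbf Q\,\mathbf V(u).
\]
\end{lem}

\begin{proof}
The left-hand side is a matrix polynomial of degree at most $2m$. It is positive semidefinite on $\R$ if and only if $\Hm\succeq0$ on $[y_0,y_1]$. A real symmetric matrix polynomial that is positive semidefinite on $\R$ equals $\mathbf B(u)^\top\mathbf B(u)$ for some rectangular real matrix polynomial $\mathbf B$ \citep{Jakubovic,CLR}. Taking traces shows that $\deg\mathbf B\le m$. Hence $\mathbf B=\mathbf B_0\mathbf V$ for a constant matrix $\mathbf B_0$, and $\mathbf Q=\mathbf B_0^\top\mathbf B_0$ is suitable. The converse is immediate.
\end{proof}

\begin{lem}\label{bounds}
If $\G(1)\succeq0$, then $|\gamma_{ij}|\le|G_{ij}(1)|\le\theta^{-\Lambda}$. Moreover, $g_{ij}$ is holomorphic in a neighborhood of the disc $|x|\le e^{\theta/3}$, and $\max\{1,|x|^{\delta_{ij}}\}\,|g_{ij}(x)|\le M$ on this disc.
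\end{lem}

\begin{proof}
The first claim follows from $G_{ij}(1)^2\le G_{ii}(1)G_{jj}(1)\le\theta^{-2\Lambda}$. By convexity, $e^{\theta/3}\le1+\theta/2\le3/2$. On the disc, we therefore have
\[
\operatorname{Re}(1-b_{ij}x)\ge1-(1-\theta)(1+\theta/2)\ge\theta/2 .
\]
Since $\delta_{ij}\le\Lambda$, the product to be bounded is at most $(3/2)^\Lambda\theta^{-\Lambda}(2/\theta)^\Lambda=M$.
\end{proof}

The next lemma is the core of the argument. Its symbols are not tied to the Mat\'ern model.

\begin{lem}\label{key}
Let $p\ge2$ and $q\ge1$ be integers, $0<\eta\le1/3$, $M\ge1$ and $0<\kappa\le1$. For $1\le i,j\le p$, let $\chi_{ij}=\chi_{ji}\ge0$ be such that $q\chi_{ij}$ is an integer. Let $f_{ij}=f_{ji}$ be holomorphic in a neighborhood of the disc $|x|\le e^\eta$ and real on the real axis, with $\max\{1,|x|^{\chi_{ij}}\}\,|f_{ij}(x)|\le M$ on the disc.

Suppose that $\Hm(x)=[x^{\chi_{ij}}f_{ij}(x)]$ is positive semidefinite on $[0,1]$, and that $\det\Hm\ge\kappa$ at some point of $[0,1]$. Put $L=\log\{(pM)^p/\kappa\}$. Then there are polynomials $E$ and $P_{ij}=P_{ji}$ of degree at most $27\,q^2\eta^{-3}\log(8q/\eta)\,L$ such that
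\[
|f_{ij}-P_{ij}|\le E\quad\text{and}\quad\Hm\succeq2pE\,\I\qquad\text{on }[0,1].
\]
\end{lem}

\begin{proof}
Put $h=\eta/q\le1/3$ and $A=(pM)^p$. The function
\[
D(t)=\det\big[t^{q\chi_{ij}}f_{ij}(t^q)\big]
\]
is holomorphic in a neighborhood of the disc $|t|\le e^h$, and $|D|\le A$ on this disc. Moreover, $D(t_0)\ge\kappa$ for some $t_0\in[0,1]$.

\emph{Step 1: counting zeros.} Let $t_1,\dots,t_Z$ be the zeros of $D$ in $|t|\le e^{h/2}$, repeated according to multiplicity. Define
\[
B_l(t)=\frac{e^h(t-t_l)}{e^{2h}-\bar t_l\,t},\qquad D_1=\frac{D}{B_1\cdots B_Z}.
\]
The Blaschke factors $B_l$ have modulus one on $|t|=e^h$. By the maximum principle, $|D_1|\le A$ on the disc. Put $u=e^{-h}$ and $v=e^{-h/2}$. We use the standard inequality $|z-w|/|1-\bar wz|\le(|z|+|w|)/(1+|z||w|)$ in the unit disc, together with $1-e^{-y}\ge3y/4$ for $0\le y\le1/2$. They give
\[
|B_l(t_0)|\le\frac{u+v}{1+uv}=1-\frac{(1-u)(1-v)}{1+uv}\le1-\frac{9h^2}{64}\le e^{-h^2/8}.
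\]
Hence $\kappa\le Ae^{-Zh^2/8}$, that is,
\begin{equation}\label{Z}
Z\le8L/h^2 .
\end{equation}

\emph{Step 2: a polynomial minorant of the smallest eigenvalue.} The function $\varphi=\log(A/|D_1|)$ is nonnegative and harmonic in $|t|<e^{h/2}$. Also, $\varphi(t_0)\le L$, because $|D_1(t_0)|\ge D(t_0)$. By Harnack's inequality, $\varphi(t)$ and $\varphi(0)$ differ, for $|t|\le1$, by a factor of at most
\[
\frac{e^{h/2}+1}{e^{h/2}-1}\le1+\frac4h\le\frac5h .
\]
Applying this at $t_0$ and at $t$ gives $|D_1(t)|\ge Ae^{-25L/h^2}$ on $[0,1]$.

Let $R(x)=\prod_{l=1}^Z(x-t_l^q)$. This polynomial is real, since the zeros of $D$ are symmetric under conjugation. For $t\in[0,1]$ and $x=t^q$, one has $|x-t_l^q|\le qe^{\eta/2}|t-t_l|$ and $|x-t_l^q|\le3$. As $2e^{h+\eta/2}\le4$, it follows that
\[
|B_l(t)|\ge\frac{|t-t_l|}{2e^h}\ge\frac{|x-t_l^q|}{4q}\ge\frac{|x-t_l^q|^2}{12q}.
\]
Consequently, $\det\Hm(x)=|D(t)|\ge Ae^{-25L/h^2}(12q)^{-Z}R(x)^2$. The eigenvalues of $\Hm(x)$ lie in $[0,pM]$, so the smallest one is at least $\det\Hm(x)/(pM)^{p-1}$. We obtain
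\begin{equation}\label{minor}
\Hm(x)\succeq pM\,e^{-25L/h^2}(12q)^{-Z}R(x)^2\,\I,\qquad x\in[0,1].
\end{equation}

\emph{Step 3: interpolation at the zeros.} Let $n\ge1$ be an integer. Let $P_{ij}$ be the polynomial of degree less than $n+2Z$ that interpolates $f_{ij}$ at the zeros of $x^nR(x)^2$, with multiplicities. It is real by conjugation symmetry. All the nodes lie in $|x|\le e^{\eta/2}$, and Hermite's remainder formula \citep{Walsh} reads
\[
f_{ij}(x)-P_{ij}(x)=\frac{x^nR(x)^2}{2\pi\mathrm i}\oint_{|\zeta|=e^\eta}\frac{f_{ij}(\zeta)\,\mathrm d\zeta}{\zeta^nR(\zeta)^2(\zeta-x)} .
\]
On the contour, $|\zeta-t_l^q|\ge e^\eta-e^{\eta/2}\ge\eta/2$. For $x\in[0,1]$, we also have $|\zeta|/|\zeta-x|\le1/(1-e^{-\eta})\le2/\eta$. Therefore, on $[0,1]$,
\begin{equation}\label{E}
|f_{ij}(x)-P_{ij}(x)|\le E(x):=M\,(2/\eta)^{2Z+1}e^{-n\eta}R(x)^2 .
\end{equation}

\emph{Step 4: choice of $n$.} By \eqref{minor} and \eqref{E}, $\Hm\succeq2pE\,\I$ provided that
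\begin{equation}\label{n}
n\eta\ge\log(4/\eta)+Z\log(48q/\eta^2)+25L/h^2 .
\end{equation}
Put $\ell=\log(8q/\eta)>3$ and $S=\ell L/h^2$. Note that $L\ge2\log2>1$, $h^{-2}\ge9$ and $\log(48q/\eta^2)\le2\ell$. By \eqref{Z}, the three terms on the right of \eqref{n} are at most $S/9$, $16S$ and $25S/3$, respectively. Thus $n=\lceil25S/\eta\rceil$ satisfies \eqref{n}. Finally, $2Z\le16S/3\le2S/\eta$. All the degrees are therefore at most $n-1+2Z\le27S/\eta$, which is the stated bound.
\end{proof}

\section{Proofs}\label{appB}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Under Condition (1), the symmetric matrix $\G(x)-[x^{\delta_{ij}}P_{ij}(x)]$ has entries bounded by $E(x)$ in absolute value. Its spectral norm is then at most $pE(x)$, so that
\begin{equation}\label{sandwich}
\G(x)-2pE(x)\,\I\ \preceq\ [x^{\delta_{ij}}P_{ij}(x)]-pE(x)\,\I\ \preceq\ \G(x).
\end{equation}
The right-hand inequality shows that (1) and (2) imply validity.

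Conversely, let the model be valid. In Case (B), Lemma~\ref{bounds} allows us to apply Lemma~\ref{key} with $f_{ij}=g_{ij}$, $\chi_{ij}=\delta_{ij}$ and $\eta=\theta/3$. This gives polynomials of degree at most $N_0(q,\kappa)$ that satisfy (1) and $\G\succeq2pE\,\I$. The left-hand inequality in \eqref{sandwich} then gives (2). Case (A) follows from Case (B) with $\kappa=1$, because $\G(0)=\I$.

In Case (C), we first show that $\det\G$ is not identically zero, whatever the correlations. Let $\Delta_k$ be the leading principal minor of order $k$ of the matrix \eqref{spec}, viewed as a function of $\xi=\|\bom\|^2$, and let $\Delta_0=1$. These functions extend holomorphically to $\mathbb C\setminus(-\infty,0]$. Isolating the entry $(k,k)$ gives
\[
\Delta_k(\xi)=a\,(\alpha_{kk}^2+\xi)^{-\lambda_{kk}}\Delta_{k-1}(\xi)+\Delta'(\xi),\qquad a>0,
\]
where $\Delta_{k-1}$ and $\Delta'$ are polynomials in the other entries. The scale parameters of these entries differ from $\alpha_{kk}$. Hence $\Delta_{k-1}$ and $\Delta'$ continue holomorphically from the upper half-plane to a disc centered at $-\alpha_{kk}^2$. If $\Delta_k\equiv0$ and $\Delta_{k-1}\not\equiv0$, then $(\alpha_{kk}^2+\xi)^{-\lambda_{kk}}$ continues meromorphically to this disc. This is impossible, because $\lambda_{kk}$ is not an integer. By induction, $\Delta_p\not\equiv0$.

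For fixed $(\bal,\bnu,d)$, the valid matrices $[\gamma_{ij}]$ form a closed set, which is bounded by Lemma~\ref{bounds}. On this compact set, $\max_{[0,1]}\det\G$ is continuous and positive. It is thus bounded below by some $\kappa\in(0,1]$, and Case (B) applies with this $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We first prove the following claim: if $\G\succeq0$ on $[x_r,1]$, then $\G\succeq0$ on $[0,1]$ and $\det\G(x_r)\ge\kappa$. Here $\kappa=(\mu/2)^p$ in Case (A), and $\kappa=\min\{1,|\det\G(x_r)|\}$ in Case (B).

In Case (A), observe that
\[
|G_{ij}(x)-G_{ij}(0)|\le x^{\delta_*}|G_{ij}(1)|,\qquad x\in[0,1].
\]
If $\delta_{ij}>0$, this holds because $(1-b_{ij}x)^{-\lambda_{ij}}$ is nondecreasing and $\delta_{ij}\ge\delta_*$. If $\delta_{ij}=0$, it holds because the same function is also convex and $\delta_*\le1$. By Lemma~\ref{bounds}, the right-hand side is at most $\mu/(2p)$ for $x\le x_r$. Hence $\G(x)\succeq(\mu/2)\I$ on $[0,x_r]$, which proves the claim.

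In Case (B), $\G(x_r)$ is positive definite. No eigenvalue of $\G$ vanishes on $(0,x_r]$, and the claim follows by continuity.

The map $z\mapsto((2+z)/3)^r$ sends $[0,1]$ onto $[x_r,1]$. As in \eqref{sandwich}, Conditions (1) and (2) imply $\G^*\succeq0$ on $[0,1]$. By the claim, the model is then valid.

Conversely, let the model be valid and put $\eta=\theta/(3r)$. For $|z|\le e^\eta$, the number $t=(2+z)/3$ satisfies $\operatorname{Re}t>0$ and $|t^r|\le e^{\theta/3}$. By Lemma~\ref{bounds}, the function $G_{ij}^*(z)=t^{r\delta_{ij}}g_{ij}(t^r)$, with the principal branch of the power, is holomorphic near this disc and bounded by $M$ on it. By the claim, $\det\G^*(0)\ge\kappa$. Apply Lemma~\ref{key} with $f_{ij}=G^*_{ij}$, $\chi_{ij}=0$ and $q=1$. Its degree bound equals $N_0(r,\kappa)$, and (2) follows as in \eqref{sandwich}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
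Expanding the determinant gives a finite sum $\det\G(x)=\sum_lx^{a_l}\phi_l(x)$, where the $\phi_l$ are analytic near $[0,1]$. After grouping terms, we may assume that no two exponents $a_l$ differ by an integer. The nonzero terms then have distinct orders at $0$. If there is at least one, $\det\G(x)$ is asymptotic to a nonzero multiple of a power of $x$ as $x\to0$. This proves the first assertion.

A symmetric matrix of rank $k$ has a nonsingular principal submatrix of order $k$. There is thus a set $J$ of $k$ indices such that the analytic function $\det\G_{JJ}$ is not identically zero on $(0,1]$. Outside its isolated zeros, the Schur complement of $\G_{JJ}$ in $\G$ vanishes, since $\G$ has rank at most $k$. At these points, $\G\succeq0$ if and only if $\G_{JJ}\succeq0$. The second assertion follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(A) The statement on Condition (2) is Lemma~\ref{gram}. Fix $i\le j$ and drop the indices. Put $t=(2+z)/3$ and $w=t^{r\delta}(1-bt^r)^{-\lambda}>0$. Condition (1) consists of the two inequalities $U/w\ge\pm\gamma$, with $U=E\pm P$. The derivative of $U/w$ with respect to $t$ has the sign of
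\[
t(1-bt^r)\frac{\mathrm dU}{\mathrm dt}-r\big\{\delta(1-bt^r)+\lambda bt^r\big\}U,
\]
a polynomial of degree at most $N+r$. If this polynomial is identically zero, then $U/w$ is constant. Otherwise, the minimum of $U/w$ is reached at one of its roots or at an endpoint.

(B) With $x=t^q$, Condition (2) states that a matrix polynomial in $t$ of degree at most $m$ is positive semidefinite on $[0,1]$. Condition (1) splits into two inequalities for each pair $i\le j$. If $b_{ij}=0$, they are already polynomial. If $b_{ij}>0$, the substitution $y=(1-b_{ij}x)^{1/q}$ turns them into
\[
y^{q\lambda_{ij}}\,(E\pm P_{ij})\Big(\frac{1-y^q}{b_{ij}}\Big)\mp\gamma_{ij}\ge0,\qquad y\in[(1-b_{ij})^{1/q},1].
\]
The left-hand sides are polynomials in $y$ of degree at most $m$. In every case, the coefficients are affine in the correlations and in the coefficients of $E$ and $P_{ij}$. Applying Lemma~\ref{gram} to each inequality gives the announced blocks.
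\end{proof}

\begin{proof}[Proof of Remark~\ref{rem}]
The diagonal entries of $\G$ are at least $1$, so the modified model satisfies $\G\succeq\varepsilon\I$. Let $P_{ij}$ be the Taylor polynomial of degree $N$ at $0$ of its function $g_{ij}$. By Lemma~\ref{bounds} and Cauchy's estimates, Condition (1) holds with the constant $E=(3M/\theta)e^{-N\theta/3}$. The assumption on $N$ gives $2pE\le\varepsilon$, and Condition (2) follows from \eqref{sandwich}.
\end{proof}

\end{document}
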